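\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\mc}{\star}
\newcommand{\mono}{\operatorname{mono}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\set}[1]{\{#1\}}

\title{A Short Proof for Barely Monotone $(\min,+)$-Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ and $B$ be sequences of length $n$ with entries in $\set{0,\dots,O(n)}$, and suppose that they split into
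$O(n^\alpha)$ and $O(n^\beta)$ monotone subsequences, respectively. Hajiaghayi, Mittal, and Seddighin recently gave
two algorithms for their $(\min,+)$-convolution, with expected running times $\Ot(n^{(3+\alpha+\beta)/2})$ and
$\Ot(n^{5/3+2\alpha/3})$. We obtain both bounds, with infinite entries allowed, from one algorithm whose description
and analysis take about two pages. It counts pairs modulo a random prime and removes the false positives by
descending two quadtrees together. The two bounds are two estimates of the same sum. No partition into monotone
subsequences is ever computed, and monotonicity is used only to count the grid cells that a sequence meets.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The $(\min,+)$-product of matrices, which underlies All-Pairs Shortest Paths, has a counterpart for
sequences~\cite{Bremner}. Given $A$ and $B$ of length $n$, their \emph{$(\min,+)$-convolution} $C=A\mc B$ is defined by
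\[
  C[k]=\min\set{A[i]+B[j] : 0\le i,j<n,\ i+j=k},\qquad 0\le k\le 2n-2 .
\]
No algorithm with an exponent much below $2$ is known in general, but far better is possible for monotone sequences
with entries in $\set{0,\dots,O(n)}$. For these, Chan and Lewenstein~\cite{CL} achieved expected time
$O(n^{1.859})$, and Chi, Duan, Xie, and Zhang~\cite{CDXZ} lowered this to $\Ot(n^{1.5})$. Later work needs only one
monotone input~\cite{BDP} and removes the randomness at the price of a factor $n^{o(1)}$~\cite{JPSX}.

Hajiaghayi, Mittal, and Seddighin~\cite{HMS} showed that a small amount of monotonicity already helps. Their
parameter is the \emph{monotonicity number} $\mono(A)$, the least number of monotone subsequences needed to cover
the finite entries of $A$. The subsequences may interleave and may run in different directions. They prove one
bound in terms of both monotonicity numbers and a second in terms of $\mono(A)$ alone, using a separate algorithm
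for each. The first proof is long. It completes each subsequence to a monotone sequence, tracks intervals of false
positives for every pair of subsequences, and filters these intervals with additional random moduli; its analysis
has eleven lemmas. In this paper we give a proof of both bounds that needs none of these devices.

\subsection{Our Results}

We reprove the main theorem of~\cite{HMS} at full strength. The running times are theirs, and our contribution is
the algorithm and its analysis. Table~\ref{tab:results} shows how the statements correspond.

\begin{theorem}[see Theorem~\ref{thm:main}]
\label{thm:intro}
Let $A,B\in(\set{0,\dots,O(n)}\cup\set{\infty})^n$ satisfy $\mono(A)=O(n^\alpha)$ and $\mono(B)=O(n^\beta)$. A single
Las Vegas algorithm, which is given only $A$ and $B$, computes $A\mc B$ within both of the expected time bounds
\begin{enumerate}[label=(\alph*)]
\item $\Ot(n^{(3+\alpha+\beta)/2})$, and
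\item $\Ot(n^{5/3+2\alpha/3})$, whatever the value of $\mono(B)$.
\end{enumerate}
\end{theorem}

The only outside results we use are fast polynomial multiplication and Chebyshev's bound on the number of primes.
The same argument covers larger entries (Remark~\ref{rem:large}) and 3SUM for monotone sets in the plane
(Corollary~\ref{cor:3sum}). We do not revisit the reductions or the small-range algorithms of~\cite{HMS}.

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}llll@{}}
\toprule
Entries & Expected time & In~\cite{HMS} & Here\\
\midrule
$O(n)$ & $\Ot(n^{3/2}\sqrt{m_Am_B})$ & Theorem 3.10 & Theorem~\ref{thm:main}\\
$O(n)$ & $\Ot(n^{5/3}m_A^{2/3})$ & Theorem 3.7 & Theorem~\ref{thm:main}\\
at most $U$, where $n\le U\le n^{O(1)}$ & $\Ot(n\sqrt{m_Am_BU})$ & Remark 3.24 & Remark~\ref{rem:large}\\
\bottomrule
\end{tabular}
\caption{The bounds proved in this paper, with $m_A=\mono(A)$ and $m_B=\mono(B)$. All three allow infinite
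entries. The first two rows give Theorem~1.1 of~\cite{HMS}.}
\label{tab:results}
\end{table}

\subsection{Technical Overview}

\emph{From minimizing to counting.}
Solving the instance with halved entries leaves three candidates for each $C[k]$. So it is enough, given one target
$T[k]$ for each $k$, to count the pairs with $i+j=k$ and $A[i]+B[j]=T[k]$. If equality is relaxed to congruence
modulo a random prime $p$, one polynomial product does this in $\Ot(np)$ time. It remains to subtract the false
positives.

\emph{Listing the false positives.}
View $A$ and $B$ as sets of points $(i,A[i])$ and $(j,B[j])$. A false positive is a pair of points whose sum is a
\emph{decoy}: a point $(k,v)$ with $v\equiv T[k]\pmod p$ and $v\ne T[k]$. There are only $O(n^2/p)$ decoys, so we
write them all down. We then descend the quadtrees of the two point sets together, and abandon a pair of cells as
soon as its sum contains no decoy. A fixed point is a decoy with probability $\Ot(1/p)$, so a pair of cells of
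side $s$ survives with probability $\Ot(\min\set{1,s^2/p})$. A monotone subsequence meets $O(n/s)$ cells of side $s$.
Multiplying the number of pairs by the survival probability gives both bounds.

\emph{Why the proof is shorter.}
In the proof of~(a) in~\cite{HMS}, an interval of indices is split only where a rounded value changes. Even at the
finest level it may be long and contain indices of other subsequences, and counting the indices that matter is what
calls for the extra moduli. Square cells are split by index as well as by value. This costs a monotone subsequence
only a constant factor in the bound on its number of pieces, and the finest cells are single points, so nothing is
left to count. Moreover, a surviving pair of cells is handled once, however many outputs it affects. This caps its
cost at one step and lets the same search prove~(b).

\subsection{Related Work}
\label{sec:related}

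Several ingredients are borrowed. Working modulo a random prime and tracking false positives from coarse to fine
scales is the method of Chi et al.~\cite{CDXZ}. The closest proof to ours is the streamlined version of that method
by Jin, Park, Saha, and Xu~\cite{JPSX}, for monotone inputs. They first reduce to testing three candidates by
halving, as we do, and then subtract false positives found by refining intervals. The planar viewpoint, the count
of grid cells met by a monotone set, and recursion on pairs of cells all appear in Chan and Lewenstein~\cite{CL},
who combine them with the Balog--Szemer\'edi--Gowers theorem. Kasliwal, Polak, and Sharma~\cite{KPS} subtract an
explicit list of false positives from a modular count to simplify 3SUM in preprocessed universes. Pruning pairs of
nodes of two spatial trees is known as dual-tree search~\cite{GM}. What we add is to run such a search against the
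decoys, together with the resulting analysis.

Before~\cite{HMS}, Lingas and Persson~\cite{LP} also studied $(\min,+)$-convolution in terms of the number of
monotone subsequences. Gokaj et al.~\cite{GKST} remark that the $\Ot(n^{1.5})$ algorithm of~\cite{CDXZ} seems to need
simplification before it can be implemented efficiently.

\emph{Organization.}
Section~\ref{sec:prelims} contains two standard lemmas, and Section~\ref{sec:main} proves the theorem.
Section~\ref{sec:ext} gives the two extensions, and Section~\ref{sec:history} states how the paper was produced.

\section{Preliminaries}
\label{sec:prelims}

Let $[n]=\set{0,\dots,n-1}$, and let $X+Y=\set{x+y:x\in X,\ y\in Y}$ for $X,Y\subseteq\mathbb Z^2$. Entries of sequences
are nonnegative integers or $\infty$, with $x+\infty=\infty$ and $\floor{\infty/2}=\infty$. Formally, $\mono(A)$ is the
least $m\ge1$ such that the indices of the finite entries of $A$ can be partitioned into at most $m$ sets, on each
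of which $A$ is non-decreasing or non-increasing. The model is the word RAM with $\Theta(\log n)$-bit words, all
integers are bounded by $n^{O(1)}$, and $\Ot(\cdot)$ hides powers of $\log n$. A Las Vegas algorithm never errs; only
its running time is random.

Both of the following lemmas are folklore (see, e.g.,~\cite{KPS}).

\begin{lemma}[Counting modulo $p$]
\label{lem:fft}
Given sequences $A,B$ of length $n$ and an integer $p\ge2$, one can compute in $\Ot(np)$ time, for all $k\in[2n-1]$
and $r\in[p]$, the number of pairs of finite entries $A[i],B[j]$ with $i+j=k$ and $A[i]+B[j]\equiv r\pmod p$.
\end{lemma}

\begin{proof}
Use the FFT to multiply $\sum_i x^{2pi+(A[i]\bmod p)}$ by $\sum_j x^{2pj+(B[j]\bmod p)}$, where the sums range over the
finite entries. Both degrees are below $2pn$. Two residues add up to less than $2p$, so the required number is the
sum of the coefficients of $x^{2pk+r}$ and $x^{2pk+r+p}$.
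\end{proof}

\begin{lemma}[Random primes]
\label{lem:prime}
For an integer $P\ge2$, a uniformly random prime $p\in[P,2P]$ can be drawn in expected time $\Ot(P)$. It divides any
fixed integer $z\neq0$ with probability $O((\log|z|)/P)$.
\end{lemma}

\begin{proof}
A sieve lists the primes in $[P,2P]$. By Chebyshev's bound there are $\Omega(P/\log P)$ of them, and at most
$\log|z|/\log P$ of them divide $z$.
\end{proof}

\section{Barely Monotone Sequences}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Let $A,B\in(\set{0,\dots,U}\cup\set{\infty})^n$ with $U=O(n)$, and put $m_A=\mono(A)$ and $m_B=\mono(B)$. Given only
$A$ and $B$, a Las Vegas algorithm computes $A\mc B$ in expected time
\begin{equation}
\label{eq:bound}
\Ot\Bigl(\min\bigl\{n^{3/2}\sqrt{m_Am_B},\ n^{5/3}m_A^{2/3}\bigr\}\Bigr).
\end{equation}
\end{theorem}

Substituting $m_A=O(n^\alpha)$ and $m_B=O(n^\beta)$ gives Theorem~\ref{thm:intro}.

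Appending infinite entries changes neither the existing outputs nor the monotonicity numbers. After increasing $n$
by a constant factor in this way, we may assume that $n\ge2$ is a power of two and that all finite entries lie
in $[n]$. We also assume that each sequence has a finite entry, since otherwise every output is $\infty$ and $O(n)$
time suffices.

\subsection{Cells}

The \emph{points} of $A$ are the pairs $(i,A[i])\in[n]^2$ with $A[i]<\infty$. The letter $s$ always ranges over
$1,2,4,\dots,n$. A \emph{cell of side $s$} is a set $(sx,sy)+[s]^2$ with $x,y\in[n/s]$. The cells of side $s$
partition $[n]^2$, and for $s>1$ each consists of four cells of side $s/2$, its \emph{children}. An \emph{$A$-cell}
is a cell that contains a point of $A$, and $N_A(s)$ is the number of $A$-cells of side $s$. The same terms apply
to~$B$.

\begin{lemma}
\label{lem:cells}
For every $s$, we have $N_A(s)\le\min\set{n,\ 2m_An/s}$, and likewise for $B$.
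\end{lemma}

\begin{proof}
The sequence $A$ has at most $n$ points. Along a monotone subsequence, $\floor{i/s}$ and $\floor{A[i]/s}$ are both
monotone with values in $[n/s]$, so each changes fewer than $n/s$ times. The subsequence therefore meets at most
$2n/s$ cells of side $s$.
\end{proof}

\subsection{Counting the Pairs That Hit a Target}

Given \emph{targets} $T[0],\dots,T[2n-2]\in[2n]$, the \emph{counting problem} asks, for every $k$, for the number of
pairs $(i,j)$ with $i+j=k$ and $A[i]+B[j]=T[k]$. The next lemma solves it for arbitrary sequences.

\begin{lemma}
\label{lem:count}
For any given integer $P\in[2,n^2]$, a Las Vegas algorithm solves the counting problem in expected time $\Ot(W(P))$,
where
\begin{equation}
\label{eq:W}
W(P)=nP+\frac{n^2}{P}+\sum_{s}N_A(s)\,N_B(s)\,\min\Bigl\{1,\frac{s^2}{P}\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{The algorithm.}
Draw a random prime $p\in[P,2P]$. Using Lemma~\ref{lem:fft}, set $c[k]$ to the number of pairs of finite entries
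with $i+j=k$ and $A[i]+B[j]\equiv T[k]\pmod p$. Call $(k,v)\in[2n-1]\times[2n]$ a \emph{decoy} if $v-T[k]$ is a nonzero
multiple of $p$. Run $\textsc{Search}([n]^2,[n]^2)$ and output $c$, where for an $A$-cell $X$ and a $B$-cell $Y$ of the
same side, $\textsc{Search}(X,Y)$ does the following.
\begin{enumerate}[label=Step \arabic*.,leftmargin=5em]
\item If $X+Y$ contains no decoy, return.
\item If the side is $1$, so that $X+Y$ is a single point $(k,v)$, decrease $c[k]$ by one and return.
\item Call $\textsc{Search}(X',Y')$ for every child $X'$ of $X$ that is an $A$-cell and every child $Y'$ of $Y$ that is
a $B$-cell.
\end{enumerate}
No pair of cells is visited twice, because its only possible caller is the pair of its parents.

\emph{Correctness.}
Let $a$ be a point of $A$ and $b$ a point of $B$, and call $(a,b)$ \emph{false} if $a+b$ is a decoy. Initially, $c[k]$
exceeds the correct answer by the number of false pairs whose sum has first coordinate $k$. Every decrement in
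Step~2 comes from a false pair. Conversely, if $(a,b)$ is false, then for every $s$ the cells of side $s$ containing
$a$ and $b$ are an $A$-cell and a $B$-cell whose sum contains the decoy $a+b$. None of these pairs of cells is
discarded in Step~1, so the search reaches $(\set a,\set b)$ and performs its decrement. Thus each false pair is
subtracted exactly once, whichever prime was drawn.

\emph{Implementation.}
Drawing $p$ and initializing $c$ take $\Ot(nP)$ expected time. There are at most $2n/p$ decoys for each $k$, and we
list all of them in $O(n+n^2/P)$ time. The sum of two cells of side $s$ is a square $(sx,sy)+[2s-1]^2$ with integers
$x,y$, and any point lies in at most four squares of this form. So in $\Ot(n+n^2/P)$ time we can prepare, for
every $s$, sorted lists of the squares that contain a decoy, of the $A$-cells, and of the $B$-cells. By binary
search, each call then takes $O(\log n)$ time, apart from its recursive calls.

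\emph{The number of calls.}
Say that an $A$-cell $X$ and a $B$-cell $Y$ of the same side form a \emph{live} pair if $X+Y$ contains a decoy. Only
live pairs make recursive calls, at most $16$ each, so with $L$ live pairs there are at most $1+16L$ calls. The
cells and the targets do not depend on $p$. By Lemma~\ref{lem:prime}, a fixed point is a decoy with probability
$O((\log n)/P)$. For cells of side $s$, the set $X+Y$ has fewer than $4s^2$ points, so a union bound shows that the
pair is live with probability $O(\log n)\cdot\min\set{1,s^2/P}$. Summing over all pairs, $\mathbb E[L]$ is at most
$O(\log n)$ times the sum in~\eqref{eq:W}.
\end{proof}

\subsection{The Two Bounds}

\begin{lemma}
\label{lem:balance}
Without knowing $m_A$ or $m_B$, a Las Vegas algorithm solves the counting problem within the expected
time~\eqref{eq:bound}.
\end{lemma}

\begin{proof}
Compute all $N_A(s)$ and $N_B(s)$ in $\Ot(n)$ time, and apply Lemma~\ref{lem:count} with the power of two
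$P\in[2,n^2]$ that minimizes $W(P)$. It suffices to exhibit a good $P$ for each of the two bounds. By
Lemma~\ref{lem:cells} and the inequality $\min\set{1,t^2}\le t$ for $t\ge0$, each of the $O(\log n)$ terms of the sum
in~\eqref{eq:W} is at most
\[
\frac{2m_An}{s}\cdot\frac{2m_Bn}{s}\cdot\frac{s^2}{P}=\frac{4m_Am_Bn^2}{P},
\qquad\text{and also at most}\qquad
\frac{2m_An}{s}\cdot n\cdot\frac{s}{\sqrt P}=\frac{2m_An^2}{\sqrt P}.
\]
Both quantities exceed $n^2/P$. Hence $W(P)=\Ot(nP+m_Am_Bn^2/P)$ and $W(P)=\Ot(nP+m_An^2/\sqrt P)$. Take
$P=\sqrt{nm_Am_B}$ in the first estimate and $P=(nm_A)^{2/3}$ in the second, rounded up to powers of two. These
values lie in $[2,n^2]$ because $1\le m_A,m_B\le n$, and they give the two bounds in~\eqref{eq:bound}.
\end{proof}

\subsection{From Counting to Convolution}

The last step is the halving reduction of~\cite{CDXZ,JPSX}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
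Write $C=A\mc B$. If all finite entries are $0$, solve the counting problem with all targets $0$. Then $C[k]=0$ where
the count is positive, and $C[k]=\infty$ elsewhere.

Otherwise let $A'[i]=\floor{A[i]/2}$ and $B'[j]=\floor{B[j]/2}$, and compute $C'=A'\mc B'$ recursively. We have
$C[k]=\infty$ exactly when $C'[k]=\infty$. For every other $k$, the inequalities
$2\floor{x/2}\le x\le2\floor{x/2}+1$ give
\[
2C'[k]\le C[k]\le 2C'[k]+2 .
\]
For $e=0$ and for $e=1$, solve the counting problem for $A$ and $B$ with targets $T[k]=2C'[k]+e$, taking $T[k]=0$
where $C'[k]=\infty$. These targets lie in $[2n]$, since $2C'[k]\le C[k]\le 2n-2$ for finite outputs. A finite
$C[k]$ equals $2C'[k]+e$ for the smallest $e$ with a positive count, and equals $2C'[k]+2$ if both counts are zero.

The recursion solves at most $2\log_2n+1$ counting problems, each with a fresh prime. Halving keeps monotone
subsequences monotone, so it does not increase $m_A$ or $m_B$. By Lemma~\ref{lem:balance}, each of these problems
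takes expected time~\eqref{eq:bound}.
\end{proof}

\section{Extensions}
\label{sec:ext}

The proof of the main theorem is complete. We record two further uses of the same search.

\begin{remark}[Larger entries]
\label{rem:large}
Suppose that the finite entries lie in $[U]$, where $U=rn$ and $r\le n^{O(1)}$ is a power of two. Use cells of
width $s$ and height $rs$, and let targets and heights of decoys range over $[2U]$. Lemma~\ref{lem:cells} is
unchanged. An $A$-cell or $B$-cell of width $1$ contains exactly one point of its sequence, and Step~2 now
decrements only if the sum of the two points is a decoy. There are $O(nU/P)$ decoys, and $X+Y$ has fewer than
$4rs^2$ points, so the expected number of live pairs is $\Ot(m_Am_BnU/P)$. The expected time for counting is thus
$\Ot(nP+m_Am_BnU/P)$. Minimizing the corresponding $W(P)$ over powers of two in $[2,U^2]$, which include a value
$P=\Theta(\sqrt{m_Am_BU})$, gives $\Ot(n\sqrt{m_Am_BU})$. The halving recursion still has depth $O(\log n)$, so this
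bound holds for $A\mc B$ as well.
\end{remark}

Following~\cite{CL}, call a subset of $[n]^2$ \emph{monotone} if its points can be ordered so that both coordinates
are non-decreasing. Chan and Lewenstein solved the next problem in expected time $O(n^{1.859})$.

\begin{corollary}
\label{cor:3sum}
Given monotone sets $E,F,S\subseteq[n]^2$, a Las Vegas algorithm computes $(E+F)\cap S$ in expected time
$\Ot(n^{3/2})$.
\end{corollary}

\begin{proof}
Assume that the sets are nonempty, and apply the injective linear map $(x,y)\mapsto(x+y,y)$. Along a monotone set,
$x+y$ strictly increases. So the images of $E$ and $F$ are the point sets of two sequences of length $O(n)$ with
monotonicity number $1$, and the image of $S$ has at most one point $(k,v)$ for each $k$. Let $T[k]=v$ for these
points, let the other targets be $0$, and apply Lemma~\ref{lem:balance}. A point of $S$ lies in $E+F$ exactly when
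its count is positive.
\end{proof}

\section{Research History and Use of AI Tools}
\label{sec:history}

This paper was written in response to~\cite{HMS}, to whose authors the main theorem is due. The proof and the text
were produced by an AI model, and the ideas taken from earlier work are listed in Section~\ref{sec:related}. The
argument has not been refereed or formally verified.

\end{document}
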